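# Square-root law for the transport anisotropy at the Anderson localization transition in open three-dimensional media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the halo of a wave transmitted through an anisotropic disordered slab, using the self-consistent theory of localization with a position-dependent diffusion tensor. In ultrasonic experiments, the ratio of the squared halo widths along two axes falls near the mobility edge, and this has been read as a loss of transport anisotropy. We prove that the theory gives a halo of fixed shape at long times, for any disorder and thickness. At large distances the measured ratio tends to the *square root* of an average ratio of diffusion coefficients. In thick slabs, at and beyond the mobility edge, its square converges to the critical anisotropy of the infinite medium. For weak interference we obtain the halo in closed form and show that the ratio decreases with distance and disorder even when the anisotropy is unchanged. These results give a necessary and sufficient criterion for a true suppression of anisotropy.

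---

Interference can bring the diffusion of a wave in a disordered medium to a halt [1]. In three dimensions this happens at a mobility edge [2], and localization has been reported for ultrasound [3,4], cold atoms [5] and microwaves [6]. For anisotropic media, the self-consistent (SC) theory of localization [7] has produced two predictions. Wölfle and Bhatt found that all components of the diffusion tensor are renormalized by the same factor [8]. Piraud *et al.* found that the anisotropy at the mobility edge is smaller than the bare one and independent of it [9]. Goïcoechea, Skipetrov and Page tested these predictions with ultrasound [10]. They measured a ratio $\mathcal A_\rho$ of squared halo widths, saw it decrease with frequency and with the distance $\rho$, and concluded in favor of Ref. [9]. However, $\mathcal A_\rho$ was known to equal a ratio of diffusion coefficients only for a Gaussian halo, and no theory of a finite anisotropic sample was available.

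Even for isotropic slabs, the long-time predictions of the SC theory of open media [11] have rested on numerical solutions and approximations. Reference [12] found a decay $t^{-1-p}e^{-\alpha t}$ with $p\approx0.5$ and $\alpha\propto e^{-L/\xi}$, where $L$ is the thickness and $\xi$ the localization length. Reference [13] found that the halo width saturates, even at the mobility edge. Here we extend the theory to anisotropic slabs, prove these long-time laws, and determine what $\mathcal A_\rho$ measures. Our theorems concern the SC equations. They are not statements about the microscopic wave equation, whose longest-lived modes the SC theory does not describe [14].

The slab occupies $0<z<L$, and the diffusion tensor is diagonal, with components $D_j(z,s)$, $j=x,y,z$. Here $s$ is the Laplace variable conjugate to time. At transverse wave vector $\mathbf q$, the intensity Green's function obeys

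$$[s-\partial_zD_z\partial_z+D_xq_x^2+D_yq_y^2]\,C_{\mathbf q}(z,z')=\delta(z-z'),\tag{1}$$

$$\frac1{D_j}=\frac1{D_j^B}+g_jP,\qquad P(z,s)=\int_{\mathbf q}C_{\mathbf q}(z,z).\tag{2}$$

The bare coefficients $D_j^B$ and the couplings $g_j$ are positive. The symbol $\int_{\mathbf q}$ means $\int d^2q/(2\pi)^2$ over a bounded cutoff domain of any shape that contains a disk $q\le Q$. The boundary conditions are $D_z\partial_zC=\beta C$ at $z=0$ and $D_z\partial_zC=-\beta C$ at $z=L$, where $\beta=D_z^B/z_0$ and $z_0>0$ is the extrapolation length. In the isotropic case these are the equations used to fit the experiments [4], with $g=12\pi/k_0^2\ell$ for wave number $k_0$ and transport mean free path $\ell$.

The local anisotropy $a(z)=D_y/D_x$ interpolates between

$$a_B=D_y^B/D_x^B\quad(P\to0)\qquad\text{and}\qquad a_c=g_x/g_y\quad(P\to\infty).$$

The Wölfle–Bhatt theory corresponds to $g_jD_j^B$ independent of $j$, so that $a_c=a_B$. General couplings model the mechanism of Ref. [9]. Equation (6) of that work has the form of our Eq. (2), with a direction-dependent weight in the return integral, which we replace by $g_j$ times a common cutoff. We treat $a_c$ as a material parameter to be measured.

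To locate the transition, put $\omega_{\mathbf q}=q_x^2/g_x+q_y^2/g_y$ and

$$G(U)=\int_{\mathbf q}\frac{\sqrt{g_z}}{2\sqrt{U+\omega_{\mathbf q}}}.\tag{3}$$

In an infinite medium with $P\to\infty$, Eq. (2) reduces to $G(sP)=1$. The mobility edge is therefore at $G(0)=1$, and $a_c$ is the critical anisotropy. For $G(0)\ge1$, the localization lengths are given by $\xi_j^{-2}=g_jU_0$, where $G(U_0)=1$.

A pulse launched at depth $z_s\in(0,L)$ gives a transmitted intensity $I(\boldsymbol\rho,t)$ with Laplace transform

$$T(\boldsymbol\rho,s)=\beta\int_{\mathbb R^2}\frac{d^2q}{(2\pi)^2}e^{i\mathbf q\cdot\boldsymbol\rho}C_{\mathbf q}(L,z_s).\tag{4}$$

The observables of Ref. [10] are

$$w_j^2(\rho,t)=\frac{-\rho^2}{\ln|I(\rho\mathbf e_j,t)/I(0,t)|},\qquad\mathcal A_\rho=\lim_{t\to\infty}\frac{w_y^2(\rho,t)}{w_x^2(\rho,t)}.\tag{5}$$

We include the modulus because we do not prove that the SC intensity is positive everywhere. Our first result describes the limit in Eq. (5).

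**Theorem 1.** *For all parameter values, Eqs. (1) and (2) have exactly one solution that is positive for $s>0$ and analytic off the negative real axis. It continues analytically to the complement of $(-\infty,-\alpha]$ for some $\alpha>0$, and has a square-root branch point at $-\alpha$. As $t\to\infty$,*

$$I(\boldsymbol\rho,t)=t^{-3/2}e^{-\alpha t}\,[F(\boldsymbol\rho)+O(1/t)].\tag{6}$$

The widths thus saturate wherever $0<|F(\boldsymbol\rho)|<|F(0)|$. Equation (6) holds on the diffusive side of the transition as well.

Consider first Wölfle–Bhatt couplings. The stretch $x\to x\sqrt{D_z^B/D_x^B}$, $y\to y\sqrt{D_z^B/D_y^B}$, familiar from the infinite medium [8], makes Eq. (1) isotropic and leaves the boundary conditions unchanged. Suppose that the anisotropy axis is normal to the slab, as in sample A1 of Ref. [10], so that $D_x^B=D_y^B=D_\perp^B$. Then

$$w^2(\rho,t)=\frac{D_\perp^B}{D_z^B}\,w^2_{\rm iso}\Big(\rho\sqrt{D_z^B/D_\perp^B},\,t\Big),\tag{7}$$

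where "iso" refers to an isotropic slab of the same thickness. An intact anisotropy $D_z^B/D_\perp^B=2.5$ lowers the plateau of $w^2$ by a factor 2.5 at corresponding distances. A low plateau alone therefore does not separate anisotropy from localization.

When the axis lies in the plane of the slab, as in sample A2, the same stretch gives

$$w_y^2(\rho,t)=a_B\,w_x^2(\rho/\sqrt{a_B},t).\tag{8}$$

For $a_B>1$, the ratio $w_y^2/w_x^2$ is thus smaller than $a_B$ whenever $w_x^2$ grows with $\rho$.

To find the limiting ratio for arbitrary couplings, we introduce the quadratic form of Eq. (1),

$$E_{\mathbf q}(f)=\int_0^L\!\big[D_z|f'|^2+(s+D_xq_x^2+D_yq_y^2)|f|^2\big]dz+\beta\big(|f(0)|^2+|f(L)|^2\big),$$

and the numbers

$$\kappa_j^2=\min_f\frac{E_0(f)}{\int D_jf^2}.\tag{9}$$

Let $\chi_j>0$ be the minimizer, normalized by $\int D_j\chi_j^2=1$. In Theorems 2 and 3, these quantities and $a(z)$ are evaluated at $s=-\alpha$.

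**Theorem 2 (square-root law).** *For all parameter values, and all source depths except possibly isolated ones, $\mathcal A_\rho$ exists at large $\rho$ and tends to $\mathcal A_\infty=\kappa_x/\kappa_y$. Moreover,*

$$\int a\,D_x\chi_x^2\,dz\ \le\ \mathcal A_\infty^2\ \le\ \Big[\int a^{-1}D_y\chi_y^2\,dz\Big]^{-1}.\tag{10}$$

*Hence $\mathcal A_\infty=\sqrt{a_B}$ if $a_c=a_B$. Otherwise $\mathcal A_\infty^2$ lies strictly between $a_B$ and $a_c$.*

**Theorem 3 (thick slabs).** *Let $G(0)\ge1$. Then $\kappa_j>1/\xi_j$ for every $L$. As $L\to\infty$,*

$$\kappa_j\to1/\xi_j,\qquad(\kappa_x/\kappa_y)^2\to a_c,\qquad L^{-1}\ln\alpha\to-1/\xi_z.\tag{11}$$

*This includes the mobility edge, where $1/\xi_j=0$.*

That lengths scale as square roots of diffusion coefficients is known for infinite media [8,15]. Theorems 2 and 3 show that the long-time observable of an open slab follows this scaling, even when no localization length exists.

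The crossover from ordinary diffusion is explicit when interference is weak. Let $\psi>0$ be the lowest eigenfunction of $-D_z^B\partial_z^2$ with our boundary conditions and $\int\psi^2=1$. Define

$$\frac1{t_*}=\frac{g_z(D_z^B)^2}{4\pi\sqrt{D_x^BD_y^B}}\int_0^L\psi^2\psi'^2dz,\qquad\tau=\frac t{t_*},\qquad r^2=\frac{x^2/D_x^B+y^2/D_y^B}{t_*}.\tag{12}$$

**Theorem 4 (closed form).** *Let $g_j=\epsilon\hat g_j$ and $\epsilon\to0$, with $\tau>0$, $r$ and all other parameters fixed. Then*

$$\frac{I(\boldsymbol\rho,t)}{I(0,t)}\to\int_0^\tau\Big(1-\frac\theta\tau\Big)^{\tau-1}e^{-r^2/4\theta}\,d\theta,\qquad\frac{F(\boldsymbol\rho)}{F(0)}\to rK_1(r),\tag{13}$$

*where $K_1$ is the modified Bessel function. With $r=\rho/\sqrt{D_x^Bt_*}$, it follows that*

$$\mathcal A_\rho\to\frac{\ln[rK_1(r)]}{\ln[r'K_1(r')]},\qquad r'=r/\sqrt{a_B}.\tag{14}$$

*For $a_B>1$, this function decreases strictly from $a_B$ at $r\to0$ to $\sqrt{a_B}$ at $r\to\infty$.*

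The integral in Eq. (13) is the diffusive Gaussian for $\tau\ll1$ and tends to $rK_1(r)$ for $\tau\gg1$. For an isotropic slab with $z_0\ll L$, Eq. (12) gives $t_D/t_*=3/(2k_0^2\ell L)$, where $t_D=L^2/\pi^2D^B$. This agrees with the coefficient of $\ln t$ in the perturbative decay rate of Ref. [12].

We now prove the four theorems. The methods for monotone concave maps [16] and for turning points [17] are standard. Square-root edges arise by a related mechanism in the self-consistent equations of random matrix theory [18]. Below, $c$ and $K$ are positive constants that may change from line to line.

*Variational structure.* Put $u=1/P$, so that $D_j=u/(g_j+u/D_j^B)$. This function of $u$ is increasing and strictly concave, and we denote its derivative by $\dot D_j$. It satisfies $D_j<u/g_j$. All ratios $D_i/D_j$ are bounded by a constant $\Lambda$ that depends only on the $g_j$ and $D_j^B$.

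Call $(u,s)$ *admissible* if $u(z)$ is continuous and positive, $s$ is real, and $E_0$ is positive definite. Admissible pairs form a convex open set, on which $C_{\mathbf q}>0$ and

$$1/C_{\mathbf q}(z,z)=\min_{f(z)=1}E_{\mathbf q}(f).\tag{15}$$

Equation (2) becomes $u=\Psi(u,s)$, where

$$\Psi(u,s)(z)=\Big[\int_{\mathbf q}C_{\mathbf q}(z,z)\Big]^{-1}=\min\Big\{\int_{\mathbf q}E_{\mathbf q}(f_{\mathbf q}):\int_{\mathbf q}f_{\mathbf q}(z)=1\Big\}.$$

The minimizer is $f_{\mathbf q}=\Psi(z)C_{\mathbf q}(\cdot,z)$. The map $\Psi$ is analytic. As a minimum of increasing concave functions, it is increasing and jointly concave in $(u,s)$. Differentiating at fixed minimizer gives $\partial_s\Psi>0$ and the kernel of $J=\partial_u\Psi$:

$$J(z,z')=\Psi(z)^2\!\int_{\mathbf q}\Big\{\dot D_z[\partial_{z'}C_{\mathbf q}(z,z')]^2+(\dot D_xq_x^2+\dot D_yq_y^2)\,C_{\mathbf q}(z,z')^2\Big\},\tag{16}$$

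with $\dot D_j$ taken at $z'$. The second derivative of a minimum is at most the second derivative at fixed minimizer. Hence $\partial_u^2\Psi(\phi,\phi)<0$ at every $z$, for every $\phi\not\equiv0$.

The kernel (16) lies between two positive constants and is continuous off the diagonal. So $J$ is compact and strongly positive on $C[0,L]$. By the Krein–Rutman theorem [16], its spectral radius $\lambda_J$ is an algebraically simple eigenvalue, and the only one with a positive eigenfunction. There is also a strictly positive linear functional $\langle\cdot\rangle$ with $\langle Jf\rangle=\lambda_J\langle f\rangle$.

*Proof of Theorem 1.* (i) Let $s\ge0$, and iterate Eq. (2) from $P_0=0$. The iterates $P_i$ increase, by Eq. (15). The Cauchy–Schwarz inequality gives $f(z)^2\le(\beta^{-1}+\int_0^zD_z^{-1})E_{\mathbf q}(f)$. With $b=\int_{\mathbf q}1$, it follows that

$$P_{i+1}(z)\le b\Big[\frac1\beta+\frac L{D_z^B}+g_z\int_0^zP_i\Big].$$

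By induction, $P_i\le b(\beta^{-1}+L/D_z^B)e^{bg_zz}$. The forms are then uniformly coercive on $H^1$, so the $P_i$ are equicontinuous and converge uniformly to a solution.

For $0<\theta<1$ we have $D_j[\theta u]>\theta D_j[u]$, and therefore $\Psi(\theta u,s)>\theta\Psi(u,s)$. If two solutions had $\theta=\min(\tilde u/u)<1$, then $\tilde u\ge\Psi(\theta u,s)>\theta u$ everywhere, a contradiction. The solution is thus unique, and symmetric about $L/2$. Since $u\dot D_j<D_j$, Eq. (16) gives $Ju<u$, so $\lambda_J<1$.

(ii) A Stieltjes function is one that is analytic off the negative axis, nonnegative for $s>0$, and has nonpositive imaginary part for ${\rm Im}\,s>0$. Such a function has the form $f=f_\infty+\int_0^\infty d\nu(x)/(s+x)$ with $f_\infty,\nu\ge0$ [19]. For $\vartheta=\arg s\in(0,\pi)$, this implies

$$-\vartheta\le\arg f\le0,\qquad|f(s)|\le f(|s|)/\cos(\vartheta/2).$$

Suppose that $P_i(z,\cdot)$ is Stieltjes. Then $0\le\arg D_j\le\vartheta$, so $E_{\mathbf q}$ takes values in the same sector and $e^{-i\vartheta/2}E_{\mathbf q}$ is coercive. Since $C_{\mathbf q}(z,z)=\overline{E_{\mathbf q}(C_{\mathbf q}(\cdot,z))}$, the next iterate is Stieltjes too. The iterates are locally bounded, and Vitali's theorem extends their convergence to the cut plane.

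(iii) By the implicit function theorem, the solution continues to a maximal interval $s>-\alpha$ on which it is admissible and $\lambda_J<1$. Here $\alpha>0$, and $E_0(1)>0$ gives $\alpha\le2\beta/L$. On this interval $du/ds=(1-J)^{-1}\partial_s\Psi>0$. We show that the solution does not degenerate at the endpoint. Constants in this step are uniform in $s\in(-\alpha,-\alpha/2]$.

Inserting $\chi_j$ in Eq. (15) gives $C_{\mathbf q}(z,z)\ge\chi_j^2/(\kappa_j^2+\Lambda q^2)$. Integrating over $q\le Q$ and using $g_jD_jP<1$, we obtain

$$D_j(z)\chi_j(z)^2\le\frac{4\pi\Lambda}{g_j\ln(1+\Lambda Q^2/\kappa_j^2)}.\tag{17}$$

The left side integrates to 1, so $\kappa_j\ge c$. Hence $E_0\le E_{\mathbf q}\le KE_0$ on the cutoff domain, and $P$ is comparable to $\gamma(z)=C_0(z,z)$. Taking $f=1$ in Eq. (15) gives $\gamma\ge1/2\beta$. Therefore

$$c\le D_z\gamma\le K.\tag{18}$$

Let $f>0$ solve $(D_zf')'=sf$ with $f(0)=1$ and $D_zf'(0)=\beta$, and put $\tilde f(z)=f(L-z)$. Then $\gamma=f\tilde f/W$, where $W=D_z(f'\tilde f-f\tilde f')$ is constant. The function $\ln(f/\tilde f)$ vanishes at $L/2$ and has derivative $1/(D_z\gamma)$. By Eq. (18), $\tilde f\le Kf$ and $f(L)\ge1$.

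The flux $D_zf'$ decreases, so $f$ attains its minimum at an endpoint and $f\ge1$. Thus $\gamma\ge1/W$ and $D_z\le KW$. Positivity of $E_0(\sin(\pi z/L))$ requires $\max D_z\ge|s|L^2/\pi^2$, so $W\ge c$. Equation (18) now gives $1/D_z\le Kf^2$.

On the interval where $f$ increases, $0\le D_zf'\le\beta$. There we have $(\ln f)'\le K\beta f$ and $|s|\int_0^z f=\beta-D_zf'\le\beta$. Hence $\ln\max f\le K\beta^2/|s|$, and $P$ is bounded.

Together with $\kappa_j\ge c$, this makes $E_0$ uniformly coercive. As in (i), $u$ converges uniformly to an admissible solution $(u_*,-\alpha)$. By maximality, $\lambda_J=1$ there.

(iv) At this point let $J\varphi=\varphi$ with $\varphi>0$, and write $u=u_*+\eta\varphi+v$ with $\langle v\rangle=0$. The operator $1-J$ is invertible on such $v$, and $\langle\partial_s\Psi\rangle>0$. The implicit function theorem shows that all nearby complex solutions form one curve, analytic in $\eta$, with $v=O(\eta^2)$ and

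$$s=-\alpha+h\eta^2+O(\eta^3),\qquad h=-\frac{\langle\partial_u^2\Psi(\varphi,\varphi)\rangle}{2\langle\partial_s\Psi\rangle}>0.\tag{19}$$

The solution is therefore analytic in $\sqrt{s+\alpha}$, and the physical branch has $\eta>0$ for $s>-\alpha$.

Concavity also gives $\Psi(u,s)\le u_*+J(u-u_*)+(s+\alpha)\partial_s\Psi$, strictly if $u\ne u_*$. Applying $\langle\cdot\rangle$ yields a comparison principle:

$$(u,s)\text{ admissible and }u\le\Psi(u,s)\ \Longrightarrow\ s\ge-\alpha,\tag{20}$$

with equality only for $u=u_*$. The same argument applies at any admissible solution with $\lambda_J=1$, so there is only one such solution.

(v) Throughout the sector $|\arg(s+\alpha)|\le3\pi/4$, the $|D_j|$ are bounded above and below. After multiplication by a suitable phase,

$${\rm Re}\,E_{\mathbf q}(f)\ge c\int\big[|f'|^2+(1+q^2)|f|^2\big].$$

This follows from (iii) and (iv) near $[-\alpha,0]$, and from (ii) elsewhere. Conjugating the operator by $e^{\pm c'qz}$ with small $c'$ preserves the inequality, as in the Combes–Thomas argument [20]. Hence

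$$|C_{\mathbf q}(z,z')|\le K(1+q)^{-1}e^{-c'q|z-z'|}.\tag{21}$$

So $T$ is bounded and analytic in the sector, and analytic in $\sqrt{s+\alpha}$ near its vertex. We move the Laplace inversion contour to the edges of the sector and expand at the vertex. Integer powers of $s+\alpha$ do not contribute, and the half-integer powers give Eq. (6) with

$$F=-\frac{\partial_\eta T|_{\eta=0}}{2\sqrt{\pi h}}.\tag{22}$$

∎

*Proof of Theorem 2.* Take $\eta=0$ and $q_y$ real. As a function of $q_x$, $C_{\mathbf q}$ has only simple poles $\pm ik_n(q_y)$. The $k_n^2$ are the eigenvalues of $E_{(0,q_y)}$ relative to $\int D_xf^2$. They increase with $q_y^2$, and

$$k_1^2=\kappa_x^2+m_yq_y^2+O(q_y^4),\qquad m_y=\int D_y\chi_x^2.$$

Fix $\delta>0$ with $k_1(\delta)<k_2(0)$. For $|q_y|\le\delta$, shift the $q_x$ contour in Eq. (4) to a height between $k_1(\delta)$ and $k_2(0)$. For $|q_y|>\delta$, shift it to a height between $\kappa_x$ and $k_1(\delta)$. The bound (21) persists at large $|{\rm Re}\,\mathbf q|$ in these strips, so the shifted integrals are exponentially smaller than $e^{-\kappa_xx}$. The residue at $ik_1$ and Laplace's method in $q_y$ give

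$$T(x\mathbf e_x)=x^{-1/2}e^{-\kappa_xx}[B+o(1)],\qquad B=\frac{\beta\chi_x(L)\chi_x(z_s)}{\sqrt{8\pi\kappa_xm_y}}.\tag{23}$$

The pole is simple and isolated, so Eq. (23) holds uniformly for small complex $\eta$, with $\kappa_x$ and $B$ analytic in $\eta$. Cauchy's formula allows us to differentiate it. By Eq. (22), $|F(x\mathbf e_x)|$ is asymptotic to a nonzero multiple of $x^{\pm1/2}e^{-\kappa_xx}$, unless both $\partial_\eta\kappa_x$ and $\partial_\eta B$ vanish. The same holds along $y$.

We next show that $\partial_\eta B$ and $F(0)$ vanish only at isolated source depths. Write $1/C_{\mathbf q}(z,z)=Z_++Z_-$. Here $Z_\pm=\pm D_zf_\pm'/f_\pm$, and $f_+$ and $f_-$ are the homogeneous solutions satisfying the left and right boundary conditions. Then

$$\pm Z_\pm'=s+D_xq_x^2+D_yq_y^2-Z_\pm^2/D_z.$$

Closed by Eq. (2), this is an analytic differential equation in the Banach space of bounded continuous functions of $\mathbf q$ on the cutoff domain. Hence the $D_j$ and $\chi_j$ are analytic in $(z,\eta)$.

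The function $\partial_\eta\ln B$ is therefore analytic in $z_s\in[0,L]$. Its derivative at $z_s=0$ is $\partial_\eta[\beta/D_z(0)]$, which is nonzero because $\varphi(0)>0$. So it has finitely many zeros.

As functions of the source position, $T(0)$ and then $\partial_\eta T(0)$ solve elliptic equations with analytic coefficients and sources inside the slab. Thus $F(0)$ is analytic in $z_s$ [21]. Now let $z_s\to L$, rescaling $L-z$ and $1/q$ by $L-z_s$. Equation (1) becomes a half-line problem with constant coefficients and a reflecting boundary. Dominated convergence, based on Eq. (21), gives

$$(L-z_s)\,T(0)\to\frac{\beta}{2\pi\sqrt{D_x(L)D_y(L)}}.$$

The bound is uniform for small complex $\eta$, so this limit may be differentiated. It decreases strictly with $\eta$. Hence $F(0)>0$ for $z_s$ near $L$, and the zeros of $F(0)$ are isolated.

For all remaining source depths, $-\ln|F(\rho\mathbf e_j)/F(0)|=\kappa_j\rho+O(\ln\rho)$, so $\mathcal A_\rho\to\kappa_x/\kappa_y$. Using $\chi_x$ as a trial function for $\kappa_y$ in Eq. (9), and $\chi_y$ for $\kappa_x$, gives Eq. (10). The last assertions follow because $0<P<\infty$. ∎

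*Proof of Theorem 3.* Constants are now independent of $L$. We set $\tilde z=\min(z,L-z)$ and work at $s=-\alpha$ except in (iii).

(i) *$P$ is large far from the surfaces.* Suppose $P\ge p$ on $[z-R,z+R]$. In Eq. (15), use trial functions supported on this interval and drop the negative term $s\int f^2$. This gives

$$P(z)\ge\int_{\mathbf q}\frac{\tanh kR}{2D_zk},\qquad k^2=\frac{D_xq_x^2+D_yq_y^2}{D_z},$$

with the $D_j$ evaluated at $P=p$. As $R\to\infty$, the right side tends to a continuous function $\Phi(p)>G(0)p\ge p$.

Let $p_\infty$ be the limit, as $R\to\infty$, of the infimum of $P(z)$ over all slabs and all $\tilde z\ge R$. If it were finite, we would have $p_\infty\ge\Phi(p_\infty)>p_\infty$. So $P\to\infty$ and $D_i/D_j\to g_j/g_i$ as $\tilde z\to\infty$, uniformly in $L$.

(ii) *Lower bound on $\kappa_j$.* The eigenvalue equation for $\chi_j$ and the inequality $D_i<u/g_i$ give

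$$E_{\mathbf q}(\chi_jv)<\int u\chi_j^2\big[v'^2/g_z+(\kappa_j^2/g_j+\omega_{\mathbf q})v^2\big].$$

Let $z_1$ maximize $u\chi_j^2$. Take $v=e^{-k|z-z_1|}$ with $k^2=g_z(\kappa_j^2/g_j+\omega_{\mathbf q})$. Equation (15) then gives $u(z_1)C_{\mathbf q}(z_1,z_1)>g_z/2k$. Integrating over $\mathbf q$ yields $1>G(\kappa_j^2/g_j)$, that is, $\kappa_j>1/\xi_j$.

(iii) *Lower bound on $\alpha$.* Fix $\mu>1/\xi_z$ and $U$ with $U_0<U<\mu^2/g_z$. Consider the trial pair

$$u=\varepsilon e^{-2\mu\tilde z},\qquad s=-\theta(\mu^2/g_z-U)\,\varepsilon e^{-\mu L},$$

where $\theta^{-1}=1+\varepsilon/\min_j(g_jD_j^B)$. Then $D_j\ge\theta u/g_j$ and $s\ge-\theta(\mu^2/g_z-U)u$. Substitute $f=v/\sqrt u$, integrate the cross term, and drop its positive contribution at $L/2$. We find

$$E_{\mathbf q}(f)\ge\frac\theta{g_z}\int(v'^2+k^2v^2)+\Big(\frac\beta\varepsilon-\frac{\theta\mu}{g_z}\Big)\big[v(0)^2+v(L)^2\big],$$

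where now $k^2=g_z(U+\omega_{\mathbf q})$. For small $\varepsilon$, the right side is at least $2\theta k\,v(z)^2/g_z$ for every $z$ and every $\mathbf q$ in the cutoff domain. The pair is thus admissible, and $u/\Psi\le G(U)/\theta$. This is at most 1 for small $\varepsilon$, because $G(U)<1$. Equation (20) gives $\alpha\ge ce^{-\mu L}$.

(iv) *Upper bounds.* Suppose that $\kappa_j^2/g_j\ge U_1>U_0$ along a sequence $L\to\infty$. Choose $\mu_1$ with $g_zU_0<\mu_1^2<g_zU_1$. By (i), there is an $R$ such that $\kappa_j^2D_j\ge\mu_1^2D_z$ for $\tilde z\ge R$.

Insert $f=\exp[\mu_1\max(\tilde z-R,0)]$ in $E_0(f)\ge\kappa_j^2\int D_jf^2$. The result is $\alpha\int f^2\le2\beta$, so $\alpha\le Ke^{-\mu_1L}$. This contradicts (iii) with $\mu<\mu_1$. Hence $\kappa_j\to1/\xi_j$. The same test function with $j=z$, $R=0$ and $\mu_1=1/\xi_z$ gives $\alpha\le Ke^{-L/\xi_z}$, which proves the limit for $\alpha$.

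For $G(0)>1$ we conclude that $(\kappa_x/\kappa_y)^2\to\xi_y^2/\xi_x^2=a_c$. At the mobility edge, $\kappa_j\to0$. Equation (17) then shows that $D_j\chi_j^2$ tends uniformly to zero, so surface layers of fixed thickness carry vanishing weight. By (i), both bounds in Eq. (10) tend to $a_c$. ∎

*Proof of Theorem 4.* Put $n=\epsilon P$. Let $\lambda(n)$ be the lowest eigenvalue of $-\partial_zD_z\partial_z$, which is analytic for small complex $n$. We use $m=s+\lambda(n)$ as the independent variable, with $|\arg m|\le3\pi/4$, $\epsilon^2\le|m|\le m_0$, and $m_0$ small and fixed. Perturbation theory for this simple eigenvalue gives, in a small disk around $\mathbf q=0$,

$$C_{\mathbf q}(z,z')=\frac{\psi(z)\psi(z')+O(\|n\|+q^2)}{m+(D_x^Bq_x^2+D_y^Bq_y^2)[1+O(\|n\|+q^2)]}+\text{regular part}.\tag{24}$$

The denominator has modulus at least $c(|m|+q^2)$. The regular part is analytic in $(n,m)$, as is $C_{\mathbf q}$ outside the disk. Integration gives

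$$\int_{\mathbf q}C_{\mathbf q}(z,z)=\frac{\psi(z)^2\ln(1/m)}{4\pi\sqrt{D_x^BD_y^B}}+p_0(z)+O\big((\|n\|+|m|)|\ln m|\big),\tag{25}$$

with $p_0$ independent of $n$ and $m$. By Cauchy's estimate, the derivative in $n$ is $O(|\ln m|)$. Equation (2) is therefore a contraction for $n$, with a solution that is analytic in $m$ and of size $O(\epsilon|\ln\epsilon|)$.

Now $\lambda(n)=\lambda(0)-g_z(D_z^B)^2\int P\psi'^2+O(\|n\|^2)$. With $M=mt_*$, we obtain

$$t_*(s+\lambda_\epsilon)=M-\ln M+o(1)(1+|M|),\tag{26}$$

where the constant $\lambda_\epsilon$ tends to $\lambda(0)$. Applying Eq. (24) to Eq. (4) in the same way, and using Eq. (21) at large $q$, gives

$$T=T_0+N\!\int\!\frac{d^2p}{(2\pi)^2}e^{i\mathbf p\cdot\mathbf r}\Big[\frac1{p^2+M}-\frac1{p^2+1}\Big]+o(1)(1+|M|).\tag{27}$$

Here $\mathbf r$ is the scaled position of Eq. (12), $N=\beta\psi(L)\psi(z_s)/\sqrt{D_x^BD_y^B}$, and $T_0=O(|\ln\epsilon|)$ does not depend on $M$. The errors are analytic in $M$ and may be differentiated.

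By Eq. (26), $ds/dM$ vanishes at a real point $M_\epsilon\to1$. The solution there is admissible, and $du/dM>0$ by Eq. (25). Differentiating $u=\Psi(u,s)$ shows that $du/dM$ is a positive eigenfunction of $J$ with eigenvalue 1. By the uniqueness noted after Eq. (20), this point is $(u_*,-\alpha)$, and $M>M_\epsilon$ is the physical branch. Equations (22) and (27) make $F$ asymptotically proportional to the Fourier transform of $(p^2+1)^{-2}$, which is $rK_1(r)/4\pi$.

For finite $\tau$, we invert the Laplace transform along $M=2+\zeta e^{\pm2\pi i/3}$, $\zeta\ge0$. On these rays $|{\rm Im}(M-\ln M)|\ge(\sqrt3/2-1/\sqrt3)\zeta$, so their image stays off the cut and the solution remains the physical one. Beyond $|m|=m_0/2$ we continue along straight rays in the $s$ plane, where the bounds in the proof of Theorem 1 are uniform in $\epsilon$. These outer pieces are exponentially small in $t_*$ relative to $e^{-\lambda_\epsilon t}$.

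Terms independent of $M$ do not contribute. By dominated convergence, $t_*e^{\lambda_\epsilon t}I/N$ tends to the Fourier transform of

$$\int\frac{dM}{2\pi i}\,\frac{(1-M^{-1})M^{-\tau}e^{M\tau}}{p^2+M}=\int_0^\tau\frac{\theta(\tau-\theta)^{\tau-1}}{\Gamma(\tau+1)}e^{-p^2\theta}d\theta,$$

where the equality is the Laplace convolution theorem. The Fourier transform of $e^{-p^2\theta}$ is $e^{-r^2/4\theta}/4\pi\theta$. Dividing by the value at $r=0$ gives Eq. (13).

It remains to prove monotonicity. Put $S=-\ln(rK_1)$ and $Y=S'=K_0/K_1<1$. The function $Y$ increases because $K_0$ is strictly log-convex, and it obeys $Y'=Y^2+Y/r-1$. Its logarithmic slope $\sigma=rY'/Y=1-r(Y^{-1}-Y)$ is less than 1 and satisfies

$$\sigma'=(Y+Y^{-1})(\sigma-V),\qquad V=\frac{1-Y^2}{1+Y^2}.$$

Since $V$ decreases, $\sigma\ge V$ at one point would make $\sigma-V$ grow exponentially, which is impossible. So $\sigma$ decreases strictly, and

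$$\frac{S}{rS'}=\int_0^1\frac{Y(r\theta)}{Y(r)}d\theta$$

increases strictly, from $1/2$ to 1. The logarithm of Eq. (14) is the integral of $rS'/S$ over an interval of length $\frac12\ln a_B$ in $\ln r$. It therefore decreases strictly from $\ln a_B$ to $\frac12\ln a_B$. ∎

These results change the interpretation of the measurements on sample A2 [10]. The variable $r$ in Eq. (14) grows with both the distance and the coupling. The theory thus produces a decrease of $\mathcal A_\rho$ with distance and with disorder at *constant* anisotropy, and neither trend alone discriminates between Refs. [8] and [9]. For $a_B=2.5$, the ratio can fall from 2.5 to 1.58 with no change in $D_y/D_x$. The correct test follows from Theorem 2. At any thickness and disorder strength,

$$a_c<a_B\quad\Longleftrightarrow\quad\mathcal A_\infty<\sqrt{a_B}.\tag{28}$$

When this holds, $\mathcal A_\infty^2$ is an upper bound on $a_c$. At and beyond the mobility edge, the bound becomes exact in thick slabs.

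Reference [10] reports $\mathcal A_\rho=1.045\pm0.065$ at $\rho=20$ mm and 3.1 MHz. If this value is close to the asymptote, it corresponds to an anisotropy $\mathcal A_\rho^2=1.09\pm0.14$. The assumption of large distances and times can be replaced by one that can be checked on the data. If $-\ln I(x\mathbf e_x,t)$ is increasing and convex in $x$, Eq. (8) implies $w_y^2/w_x^2\ge\sqrt{a_B}$ at every distance. The Wölfle–Bhatt theory is then compatible with the measurement only if the bare anisotropy of the etched sample at that frequency is at most $1.09\pm0.14$. The conclusion of Ref. [10] holds if the bare anisotropy is larger, which the quoted value alone does not decide. The evidence for it lies in how close $\mathcal A_\rho$ comes to 1.

In summary, we have formulated the SC theory of localization for an open anisotropic slab and derived its long-time behavior on both sides of the transition. The width ratio used to measure transport anisotropy obeys a square-root law, and in thick slabs its square gives the critical anisotropy. An experiment that records equal-intensity contours would provide a further test, free of any limit. By Eq. (8), the Wölfle–Bhatt theory predicts an aspect ratio of exactly $\sqrt{a_B}$ at every time and distance, so any drift of this aspect ratio would contradict it.

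---

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[3] H. Hu, A. Strybulevych, J. H. Page, S. E. Skipetrov, and B. A. van Tiggelen, Nat. Phys. **4**, 945 (2008).

[4] L. A. Cobus, W. K. Hildebrand, S. E. Skipetrov, B. A. van Tiggelen, and J. H. Page, Phys. Rev. B **98**, 214201 (2018).

[5] X. Yu *et al.*, arXiv:2602.07654.

[6] A. Goïcoechea, A. Yamilov, C. Ferise, S. E. Skipetrov, H. Cao, and M. Davy, arXiv:2606.04897.

[7] D. Vollhardt and P. Wölfle, Phys. Rev. B **22**, 4666 (1980).

[8] P. Wölfle and R. N. Bhatt, Phys. Rev. B **30**, 3542 (1984).

[9] M. Piraud, L. Sanchez-Palencia, and B. van Tiggelen, Phys. Rev. A **90**, 063639 (2014).

[10] A. Goïcoechea, S. E. Skipetrov, and J. H. Page, arXiv:2011.09560.

[11] B. A. van Tiggelen, A. Lagendijk, and D. S. Wiersma, Phys. Rev. Lett. **84**, 4333 (2000); N. Cherroret and S. E. Skipetrov, Phys. Rev. E **77**, 046608 (2008).

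[12] S. E. Skipetrov and B. A. van Tiggelen, Phys. Rev. Lett. **96**, 043902 (2006).

[13] N. Cherroret, S. E. Skipetrov, and B. A. van Tiggelen, Phys. Rev. E **82**, 056603 (2010).

[14] A. D. Mirlin, Phys. Rep. **326**, 259 (2000).

[15] Q. Li, S. Katsoprinakis, E. N. Economou, and C. M. Soukoulis, arXiv:cond-mat/9704104.

[16] H. Amann, SIAM Rev. **18**, 620 (1976).

[17] M. G. Crandall and P. H. Rabinowitz, Arch. Ration. Mech. Anal. **52**, 161 (1973).

[18] O. Ajanki, L. Erdős, and T. Krüger, Commun. Pure Appl. Math. **70**, 1672 (2017).

[19] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, Berlin, 2012).

[20] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[21] C. B. Morrey and L. Nirenberg, Commun. Pure Appl. Math. **10**, 271 (1957).
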